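\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand\D{\mathsf{D}}
\newcommand\U{\mathsf{U}}
\newcommand\lo{\mathrm{lo}}
\newcommand\hi{\mathrm{hi}}

\title{Hierarchical secret sharing with shares of sublinear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct perfect secret sharing schemes with shares of
$O(\sqrt n\log n)$ bits for all hierarchical threshold access structures
on $n$ parties, with any number of levels. The bounds known before were
at least linear in $n$. With an additional factor of $\sqrt{\log n}$, the
result extends to all ideal hierarchical access structures.
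\end{abstract}

\section{Introduction}

Hierarchical threshold secret sharing was proposed by G.J. Simmons in
1988~\cite{simmons}. There are $n$ parties divided into $L$ levels of
seniority, and a set of parties may recover the secret if, for some $i$,
it has sufficiently many members in the top $i$ levels.
Tassa~\cite{tassa} studied the variant in which this is required for
every $i$. Both kinds of access structures have \emph{ideal} schemes, in
which a share is no longer than the secret~\cite{brickell,tassa}, and
Farr\`as and Padr\'o~\cite{farras-padro} found all hierarchical
structures with this property.

These schemes, however, need very large fields. While Shamir's threshold
scheme~\cite{shamir} shares a bit with shares of $O(\log n)$ bits, an
element of the field in Tassa's explicit scheme has $O(k^2\log n)$ bits,
where $k$ is the largest threshold. The other explicit
constructions~\cite{brickell,chen-tang-lin,padro} use field extensions of
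degree about $k^2L$. With randomly chosen parameters, a union bound over
all sets of parties gives $O(n)$ bits. One can also run Shamir's scheme
once for each level, which costs $O(L\log n)$ bits. When there are many
levels, as in the rule ``a majority of the first $t$ parties, for some
$t$'', none of these bounds is $o(n)$, and as far as we know it has been
open whether sublinear shares are possible. (The recent scheme with
short shares in~\cite{ding} is only computationally secure.) The known
lower bound is logarithmic; it holds already for a single threshold,
see~\cite{bgk}.

We show that sublinear shares are possible. Every hierarchical threshold
structure, of either kind, has a perfect linear scheme in which a secret
of $\ell\geq\log n$ bits is shared with shares of
\[
\ell+O\bigl(\sqrt{n\ell\log n}\,\bigr)
\]
bits. In particular, one bit can be shared with $O(\sqrt n\log n)$ bits.
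For an arbitrary ideal hierarchical structure we get
$O(\sqrt n\log^{3/2}n)$ bits. All the schemes are constructed
deterministically in polynomial time. We do not know whether the exponent
$1/2$ is optimal.

The parties are cut into about $\sqrt n$ blocks of consecutive ones, and
a single instance of Shamir's scheme handles all thresholds that fall in
one block. In this instance the parties senior to the block hold ordinary
shares. The block itself holds \emph{virtual} shares, of which a set of
its members can open a prescribed number. The main task is to distribute
all virtual shares of a block of size $B$ at a cost of $O(B)$ field
elements per party. We compute the prescribed number by a shallow network
of gates that sort adjacent wires, and we simulate the network over the
ring of truncated power series. In the simulation the costs of successive
layers add, whereas in a composition of ordinary schemes they would
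multiply.

Several ingredients come from earlier work. Blocks and virtual shares are
used for evolving access structures in~\cite{kny,kp}, and secrets are
shared over truncated power series in~\cite{cheng}. Weighting a matrix by
powers of an indeterminate, so that one term dominates, is the method
of~\cite{brickell,padro}.

The paper is organized as follows. Section~2 recalls linear schemes and
their duals. In Section~3 we define schemes over truncated power series
and four operations on them. In Section~4 these operations are used to
share the value of a counter, and in Section~5 we deduce the bound for
hierarchical threshold structures. The last section treats all ideal
hierarchical structures.

\section{Linear schemes and their basic properties}

The parties are the elements of $[n]=\{1,\dots,n\}$, party $1$ being the
most senior. For $A\subseteq[n]$, we write $\bar A=[n]\setminus A$ and
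\[
c_t(A)=|A\cap[t]|.
\]
Intervals are intervals of integers. An \emph{access structure} is a
family $\Gamma$ of subsets of $[n]$ that is closed under taking supersets,
with $\emptyset\notin\Gamma$ and $[n]\in\Gamma$. Throughout the paper,
$n\geq 2$ and $F$ is a finite field with at least $4n$ elements.

\begin{definition}
A \emph{(linear) scheme} on a finite-dimensional $F$-vector space $V$ is a
subspace
\[
C\subseteq V\times F^{e_1}\times\dots\times F^{e_n}
\]
whose projection to $V$ is onto. The number $e_i$ is the \emph{size} of the
share of party $i$. The \emph{hidden space} of a set $A$ is
\[
H(A)=\{s\in V:\ \mbox{there is }(s,y_1,\dots,y_n)\in C
\mbox{ with }y_i=0\mbox{ for all }i\in A\}.
\]
\end{definition}

To share $s$, the dealer picks a uniformly random vector
$(s,y_1,\dots,y_n)\in C$ with first component $s$ and gives $y_i$ to party
$i$. The shares of $A$ are then uniformly distributed on a coset of a
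subspace that does not depend on $s$, and the cosets for $s$ and $s'$
coincide if and only if $s-s'\in H(A)$. So $A$ learns $s$ modulo $H(A)$ and
nothing else. The scheme \emph{realizes} $\Gamma$ if $H(A)=0$ for
$A\in\Gamma$ and $H(A)=V$ for $A\notin\Gamma$. This means perfect
correctness and perfect privacy.

We will combine schemes in two ways.
\begin{enumerate}
\item Schemes on $V_1$ and $V_2$, run independently, form a scheme on
$V_1\times V_2$ with hidden spaces $H_1(A)\times H_2(A)$. The sizes of the
shares add.
\item Given a scheme on $V'$ with hidden spaces $H'(A)$ and a linear map
$\varphi:V\times W\to V'$, we can share $s\in V$ by picking a random
$r\in W$ and sharing $\varphi(s,r)$. The sizes do not change and
\[
H(A)=\{s:\ \varphi(s,r)\in H'(A)\mbox{ for some }r\in W\}.
\]
\end{enumerate}
In particular, if the same secret is shared independently in several
schemes, then the hidden spaces are intersected. The next fact is also
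standard, see~\cite{jackson-martin}.

\begin{lemma}\label{l-dual}
For every scheme on $F^m$ with $H([n])=0$, there is a scheme on $F^m$ with
shares of the same sizes whose hidden spaces are $H(\bar A)^\perp$.
\end{lemma}
\begin{proof}
Take $C^\perp$. For $s^*\in F^m$, there is a vector $(s^*,y^*)\in C^\perp$
with $y^*$ vanishing on $A$ if and only if the linear form
$(s,y)\mapsto\langle s^*,s\rangle$ on $C$ is a linear function of the shares
of $\bar A$. This happens if and only if the form vanishes whenever these
shares vanish, i.e., if and only if $s^*\in H(\bar A)^\perp$. The case
$A=\emptyset$ shows that $C^\perp$ projects onto $F^m$.
\end{proof}

Finally, recall that if $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$ are
distinct, then every square submatrix of the Cauchy matrix
$(1/(\alpha_i-\beta_j))_{i,j}$ is nonsingular~\cite{macwilliams-sloane}.
Such matrices exist over $F$ for all $m\leq 2n$.

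\section{Schemes over truncated power series}

For $N\geq 1$, let $R_N=F[x]/(x^N)$. This is an $F$-vector space of
dimension $N$. Our secrets will be vectors in $R_N^m$, where $m\leq 2n$.

\begin{definition}
Let $P\subseteq[m]$. A subspace $H\subseteq R_N^m$ has \emph{type} $P$ if it
is the set of solutions of a system of equations
\begin{equation}\label{e-type}
s_j=\sum_{k>j,\ k\notin P}\gamma_{jk}s_k\qquad(j\in P)
\end{equation}
with $\gamma_{jk}\in R_N$. It is \emph{sharp} if, moreover, all
$\gamma_{jk}$ are divisible by $x$. A scheme on $R_N^m$ has type $P(A)$ if
$H(A)$ has type $P(A)$ for every $A$, and it is sharp if all these spaces
are sharp.
\end{definition}

Thus in a sharp scheme a set $A$ learns the coordinates in $P(A)$, each
perturbed by a multiple of $x$. The coefficients $\gamma_{jk}$ may depend
on $A$ in an arbitrary way. For $m=1$ there is no perturbation: type
$\{1\}$ means $H=0$, and type $\emptyset$ means $H=R_N$.

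\begin{lemma}\label{l-ops}
The following operations can be performed on schemes. In the first one the
sizes of the shares add, and in the others they do not change.
\begin{enumerate}
\item \emph{Juxtaposition.} Sharp schemes on $R_N^m$ and $R_N^{m'}$ of
types $P(A)$ and $P'(A)$ give a sharp scheme on $R_N^{m+m'}$ of type
$P(A)\cup(m+P'(A))$.
\item \emph{Restriction.} If $J\subseteq[m]$ is an interval, then a scheme
on $R_N^m$ of type $P(A)$ gives a scheme on $R_N^J$ of type $P(A)\cap J$.
Sharpness is preserved.
\item \emph{Sorting.} Let $[m]$ be partitioned into intervals. A sharp
scheme on $R_N^m$ of type $P(A)$ gives a scheme on $R_N^m$, not necessarily
sharp, whose type consists of the first $|P(A)\cap G|$ elements of each
interval $G$ of the partition.
\item \emph{Sharpening.} A scheme on $R_{N+m}^m$ of type $P(A)$ gives a
sharp scheme on $R_N^m$ of the same type.
\end{enumerate}
\end{lemma}

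\begin{proof}
In each case we describe the dealer, who does not know $A$, and then compute
the hidden space of a fixed set $A$. We write $P=P(A)$.

1. Run the two schemes independently.

2. The dealer extends $s\in R_N^J$ by random coordinates before $J$ and by
zeros after $J$, and shares the result. The equations \eqref{e-type} with
$j$ after $J$ hold trivially. Those with $j$ before $J$ can always be
satisfied by the choice of the added coordinates. Those with $j\in J$
involve only coordinates of $s$, and they form a system of type $P\cap J$.

3. Let $K$ be the block diagonal matrix that has a Cauchy matrix over $F$ on
each interval of the partition. The dealer shares $Ks$. Write
\eqref{e-type} as a homogeneous system with a matrix $T$ whose rows are
indexed by $P$. The new hidden space is the kernel of $TK$.

A row of $TK$ whose index lies in an interval $G$ has zeros in the columns
of all earlier intervals. By sharpness, $TK$ is congruent modulo $x$ to the
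matrix formed by the rows of $K$ with indices in $P$. Let $P'$ be the
claimed type and let $Q$ consist of the columns of $TK$ with indices in
$P'$. Since $|P'\cap G|=|P\cap G|$ for every $G$, the matrix $Q$ is block
upper triangular with square diagonal blocks. Modulo $x$ these blocks are
square submatrices of Cauchy matrices. Hence $Q$ is invertible over $R_N$,
and $Q^{-1}$ is block upper triangular too.

The matrix $Q^{-1}TK$ has the same kernel as $TK$. Its rows are indexed by
$P'$ and it has the identity matrix in the columns $P'$. Its row
$j\in P'\cap G$ vanishes on the intervals before $G$, and all elements of
$G\setminus P'$ are larger than $j$. So the kernel has type $P'$.

4. The dealer picks a random $\tilde s\in R_{N+m}^m$ with
$\tilde s\equiv s\pmod{x^N}$ and shares
$(x\tilde s_1,x^2\tilde s_2,\dots,x^m\tilde s_m)$. This vector satisfies
\eqref{e-type} if and only if
\begin{equation}\label{e-lift}
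x^j\Bigl(\tilde s_j-\sum_{k>j,\ k\notin P}\gamma_{jk}x^{k-j}\tilde s_k\Bigr)
=0\qquad(j\in P)
\end{equation}
in $R_{N+m}$. As $j\leq m$, this implies that
\[
s_j=\sum_{k>j,\ k\notin P}\gamma_{jk}x^{k-j}s_k\qquad(j\in P)
\]
in $R_N$. Conversely, if $s$ satisfies the last system, lift the
coordinates outside $P$ arbitrarily and define $\tilde s_j$, $j\in P$, so
that the brackets in \eqref{e-lift} vanish. Then $\tilde s$ is a lift of
$s$. Thus the last system defines the new hidden space, and its coefficients
are divisible by $x$.
\end{proof}

Every sorting needs a sharp input, and sharpening costs $m$ digits of
precision. What matters is that this cost does not depend on $N$. The last
sorting in a construction need not be followed by sharpening, so any number
of parties can take part in it cheaply. This is our version of Shamir's
scheme with virtual shares.

\begin{corollary}\label{c-add}
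Suppose we have a sharp scheme on $R_N^m$ of type $P(A)$, a set
$X\subseteq[n]$ with $m+|X|\leq 2n$, and an interval $J\subseteq[m+|X|]$.
Then, after increasing the sizes of the shares of the parties in $X$ by $N$,
we get a scheme on $R_N^J$ of type
\[
\{j\in J:\ j\leq|P(A)|+|A\cap X|\}.
\]
\end{corollary}
\begin{proof}
Handing an element of $R_N$ to party $i$ is a sharp scheme whose type is
$\{1\}$ if $i\in A$ and $\emptyset$ otherwise. Juxtapose the given scheme
with these schemes for all $i\in X$, sort all coordinates as one interval,
and restrict to $J$.
\end{proof}

\section{Sharing the value of a counter}

In this section a \emph{word} is a sequence of at most $2n$ letters, each of
which is a party or the symbol $\D$, such that no party occurs twice. We
write $|w|$ for the length of $w$, $d(w)$ for the number of letters $\D$,
and $p(w)$ for the number of parties in it. For a set $A$, let $|A\cap w|$ be
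the number of parties of $A$ that occur in $w$, and put
\[
\Delta_w(A)=|A\cap w|-d(w).
\]

Given $A$, a word acts on a counter that holds an integer $e\geq 0$. The
letters are read from left to right. A party in $A$ increases $e$ by one, a
party outside $A$ does nothing, and $\D$ replaces $e$ by $\max(e-1,0)$. Let
$E_w(A)$ be the final value when the initial value is $0$, and let $M_w(A)$
be the number of letters $\D$ that actually decrease the counter in this
run. So
\[
M_w(A)+E_w(A)=|A\cap w|.
\]
We will often omit the argument $A$.

\begin{lemma}\label{l-concat}
For every word $uv$,
\[
E_{uv}=\max(E_u+\Delta_v,\,E_v)\qquad\mbox{and}\qquad
M_{uv}=M_u+\min(d(v),\,E_u+M_v).
\]
\end{lemma}
\begin{proof}
By induction on $|v|$, the word $v$ maps $e\geq 0$ to $\max(e+\Delta_v,c)$
for some $c$ independent of $e$. Taking $e=0$ we get $E_v=\max(\Delta_v,c)$,
so $c$ can be replaced by $E_v$. This gives the first formula. The number
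of decreases made by $v$ when it starts from $E_u$ is
\[
E_u+|A\cap v|-\max(E_u+\Delta_v,E_v)=\min(d(v),E_u+M_v),
\]
which gives the second one.
\end{proof}

The next proposition is the core of the construction. It represents $M_w$ in
unary on the first $d(w)$ coordinates, and $E_w$ on the remaining $p(w)$
coordinates.

\begin{proposition}\label{p-counter}
Let $w$ be a word of length $m\geq 1$ and let $N\geq 1$. There is a sharp
scheme on $R_N^m$ of type
\[
[1,M_w(A)]\ \cup\ [d(w)+1,\,d(w)+E_w(A)]
\]
in which the parties of $w$ have shares of size at most $N+6(m-1)$ and the
other parties have none.
\end{proposition}
\begin{proof}
We use induction on $m$, for all $N$ at once. If $w$ is a single party, we
hand the secret to this party. If $w=\D$, nobody gets anything.

Let $m\geq 2$ and write $w=uv$ with $1\leq|u|,|v|\leq\lceil m/2\rceil$. Take
the schemes for $u$ and $v$ over $R_{N+2m}$ and juxtapose them. The
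coordinates form four consecutive, possibly empty, intervals of lengths
\[
d(u),\quad p(u),\quad d(v),\quad p(v),
\]
and the type consists of their initial segments of lengths
\[
M_u,\quad E_u,\quad M_v,\quad E_v.
\]
Merge the two middle intervals, sort with respect to the resulting
partition, and sharpen. We get a sharp scheme over $R_{N+m}$. Its type has
$\min(d(v),E_u+M_v)$ elements among the first $d(v)$ coordinates of the
merged interval. By Lemma~\ref{l-concat}, it therefore has exactly $M_w$
elements in $[1,d(w)]$. Since it has $|A\cap w|$ elements in total, it has
$E_w$ elements in $[d(w)+1,m]$. Now sort with respect to these two
intervals and sharpen again. The result is a sharp scheme over $R_N$ of the
required type.

A party occurs in at most one of $u$ and $v$, so its share has size at most
\[
N+2m+6(\lceil m/2\rceil-1).
\]
This is $N+4$ for $m=2$, and at most $N+5m-3$ for $m\geq 3$. In both cases
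it is at most $N+6(m-1)$.
\end{proof}

By restricting to the last $p(w)$ coordinates, we get a sharp scheme of type
$[1,E_w(A)]$ with the same shares. We will call it the \emph{counter scheme}
of $w$. The counter scheme of the empty word has no coordinates and no
shares.

\section{Hierarchical threshold structures}

Let $k_1,\dots,k_n$ be integers. The \emph{disjunctive} and
\emph{conjunctive hierarchical threshold structures} are the access
structures
\[
\{A:\ c_t(A)\geq k_t\mbox{ for some }t\}\qquad\mbox{and}\qquad
\{A:\ c_t(A)\geq k_t\mbox{ for all }t\}.
\]
Levels with several parties are included in this definition, because a
condition can be switched off by putting $k_t=n+1$ in the first case and
$k_t=0$ in the second.

\begin{theorem}\label{t-main}
Let $N\geq 1$. Every disjunctive or conjunctive hierarchical threshold
structure on $n$ parties is realized by a linear scheme on $F^N$ in which
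every share consists of at most
\[
N+7\sqrt{nN}
\]
elements of $F$. The scheme can be constructed with a number of field
operations polynomial in $n$ and $N$.
\end{theorem}

{\it Remarks}

1. To share $\ell$ bits, take $|F|=2^\kappa$ with
$\kappa=\lceil\log_2 4n\rceil$, and $N=\lceil\ell/\kappa\rceil$. The shares
have $\ell+O(\sqrt{n(\ell+\log n)\log n}\,)$ bits. This is $o(n)$ whenever
$\ell=o(n/\log n)$.

2. For $N=1$, the theorem says that these structures have monotone span
programs of size $O(n^{3/2})$ over every field with at least $4n$ elements.

\begin{proof}
Let $\Gamma$ be disjunctive. We may replace $k_t$ by
$\min(k_t,\dots,k_n,n+1)$, because $c_t$ is nondecreasing in $t$ and at most
$n$. As $\emptyset\notin\Gamma$, we then have
$1\leq k_1\leq\dots\leq k_n\leq n+1$. Consider the word
\[
w\ =\ n\ \ \D^{k_n-k_{n-1}}\ \ (n-1)\ \ \D^{k_{n-1}-k_{n-2}}\ \cdots\ 2\ \
\D^{k_2-k_1}\ \ 1,
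\]
whose length is at most $2n$. By Lemma~\ref{l-concat}, $E_w$ is the maximum
of $\Delta_v$ over all suffixes $v$ of $w$. The suffix that starts with
party $t$ gives $c_t-k_t+k_1$, a suffix that starts with $\D$ gives less
than one of these, and the empty suffix gives $0<k_1$. Hence
\[
A\in\Gamma\quad\Longleftrightarrow\quad E_w(A)\geq k_1.
\]

Let $B=\lceil\sqrt{nN/3}\,\rceil$. Cut $w$ into $r\leq\lceil 2n/B\rceil$
blocks $u_1,\dots,u_r$ of length at most $B$, and put
$v_i=u_{i+1}\cdots u_r$. By Lemma~\ref{l-concat} again,
$E_w=\max_i(E_{u_i}+\Delta_{v_i})$. So $A\in\Gamma$ if and only if, for some
$i$,
\begin{equation}\label{e-block}
E_{u_i}(A)+|A\cap v_i|\ \geq\ h_i,\qquad\mbox{where }h_i=k_1+d(v_i)\geq 1.
\end{equation}
If $h_i>p(u_i)+p(v_i)$, this condition never holds and we discard it.
Otherwise we apply Corollary~\ref{c-add} to the counter scheme of $u_i$ over
$R_N$, the set $X$ of parties of $v_i$, and $J=\{h_i\}$. We get a scheme on
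$R_N\cong F^N$ whose hidden space is $0$ if \eqref{e-block} holds and $R_N$
if it does not. The dealer shares the secret independently in all these
schemes, and this realizes $\Gamma$.

A party receives at most $N+6(B-1)$ field elements in the scheme of its own
block and at most $N$ in each of the others. The total is at most
\[
rN+6(B-1)\ \leq\ N+\frac{2nN}{B}+6\sqrt{nN/3}\ \leq\ N+4\sqrt{3nN}
\ \leq\ N+7\sqrt{nN}.
\]

Now let $\Gamma$ be conjunctive. Then $A\in\Gamma$ if and only if $\bar A$
does not belong to the disjunctive structure with thresholds $t-k_t+1$. So
this case follows from Lemma~\ref{l-dual}.

The construction uses polynomially many operations of Lemma~\ref{l-ops},
each given by an explicit matrix of polynomial size. Dualization, as well as
reconstruction of the secret, is Gaussian elimination.
\end{proof}

\section{Ideal hierarchical structures}

An access structure is \emph{hierarchical} if, of any two parties, one can
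replace the other in every set of the structure that contains only the
latter. It is \emph{ideal} if it has a perfect scheme, not necessarily
linear, whose shares are taken from the domain of the secrets. We will
extend Theorem~\ref{t-main}, for $N=1$ and with a slightly weaker bound, to
the access structures of the form
\begin{equation}\label{e-corridor}
\{A:\ \mbox{for some }t,\ \ c_t(A)\geq b_t\ \mbox{ and }\
c_s(A)\geq a_s\mbox{ for all }s<t\},
\end{equation}
where $a_t$ and $b_t$ are integers. In words, the sequence $c_t(A)$ has to
reach an upper boundary before it falls below a lower one.

First we recall why this covers all ideal hierarchical structures. Parties
that belong to no minimal set of $\Gamma$ need no shares, and we leave them
out. Brickell and Davenport~\cite{brickell-davenport} proved that an ideal
structure is a matroid port. By the characterization of Farr\`as and
Padr\'o~\cite{farras-padro}, in the form due to Mo~\cite{mo} (see
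also~\cite{padro}), a hierarchical matroid port is the port of a lattice
path matroid at its first element. Explicitly, we have the following.

\begin{theorem}[\cite{brickell-davenport,farras-padro,mo}]\label{t-char}
Let $\Gamma$ be an ideal hierarchical access structure. After renumbering
the parties, there are nonempty intervals $[l_i,h_i]$, $i=0,\dots,n$, with
$1=l_0\leq\dots\leq l_n$ and $h_0\leq\dots\leq h_n$, such that the following
holds. Call a subset of $\{0,\dots,n\}$ independent if its intervals have
distinct representatives. Then $A\in\Gamma$ if and only if $0$ is in the
closure of $A$ in this matroid.
\end{theorem}

\begin{corollary}\label{c-char}
Every ideal hierarchical access structure has the form \eqref{e-corridor}.
\end{corollary}
\begin{proof}
Put $b_t=h_t$ and $a_s=l_{s+1}-1$. We have $l_1=1$, since otherwise $0$ would
not be in the closure of $[n]$. So $a_0\leq c_0<h_0$, where $c_0=0$.

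Suppose that $A$ satisfies the condition in \eqref{e-corridor} and take the
least such $t$. Then $l_{s+1}-1\leq c_s<h_s$ for all $s<t$. Hence the numbers
$c_i$ are distinct representatives for the parties $i\in A\cap[t]$. This
independent set has at least $h_t$ elements. It becomes dependent when $0$
is added, because all the intervals involved lie in $[1,h_t]$. So
$A\in\Gamma$.

Suppose that $A$ does not satisfy the condition. Let $t<n$ be the least
index with $c_t<a_t$, or let $t=n$ if there is none. Then $c_s<h_s$ for all
$s\leq t$. So we can represent $0$ by $1$ and every $i\in A\cap[t]$ by
$c_i+1$. These representatives are at most $c_t+1$, hence they lie in no
interval of a party after $t$. Thus every independent subset of $A$ stays
independent when $0$ is added, and $A\notin\Gamma$.
\end{proof}

\begin{theorem}\label{t-ideal}
Every access structure of the form \eqref{e-corridor} is realized by a
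linear scheme on $F$ in which every share consists of $O(\sqrt{n\log n}\,)$
elements of $F$. Given the numbers $a_t,b_t$, the scheme can be constructed
in polynomial time. In particular, for every ideal hierarchical access
structure a bit can be shared with shares of $O(\sqrt n\log^{3/2}n)$ bits.
\end{theorem}

The proof takes up the rest of this section. The counter will now be bounded
from both sides, and Proposition~\ref{p-counter} does not apply to it
directly. We will cut its word into pieces so short that only one of the
bounds matters in each of them, and combine the pieces by maxima and minima.

\begin{definition}
Let $f$ be a monotone integer-valued function on the subsets of $[n]$. A
\emph{graded scheme for $f$} is a scheme whose secrets are vectors $(s_j)$
over $F$, indexed by the integers $f(\emptyset)<j\leq f([n])$, such that
\[
H(A)=\{s:\ s_j=0\mbox{ for all }j\leq f(A)\}.
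\]
\end{definition}

Up to a shift of the indices, this is a sharp scheme over $R_1$ whose types
are initial segments. Adding a constant to $f$ changes nothing, and a
constant function needs no shares. For $\alpha\leq\beta$ we write
\[
[y]_\alpha^\beta=\max(\alpha,\min(\beta,y)).
\]
This operation commutes with maxima and minima. A graded scheme for
$[f]_{h-1}^h$ realizes $\{A:f(A)\geq h\}$ whenever this family is an access
structure. The next lemma is the graded form of the construction of Benaloh
and Leichter~\cite{benaloh-leichter}.

\begin{lemma}\label{l-graded}
A graded scheme for $f$ gives one for $f^*(A)=-f(\bar A)$ with shares of the
same sizes. Graded schemes for $f$ and $g$ give graded schemes for
$\max(f,g)$ and for $\min(f,g)$ in which the sizes of the shares add.
\end{lemma}
\begin{proof}
For $f^*$, apply Lemma~\ref{l-dual} and rename the index $j$ as $1-j$. For
the maximum, put $s_j=0$ for $j\leq\max(f(\emptyset),g(\emptyset))$, and in
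each of the two schemes share the coordinates of $s$ that belong to its
range of indices. For the minimum, use $\min(f,g)=\max(f^*,g^*)^*$.
\end{proof}

We now allow a third kind of letter, $\U$. The \emph{width} at a position of
a word is the number of parties before this position minus the number of
letters $\D$ and $\U$ before it. We only consider words in which all widths
are nonnegative. Parties and $\D$ act on the counter as before, and $\U$
replaces $e$ by $\min(e,\lambda)$, where $\lambda$ is the width after this
letter. So the counter always stays between $0$ and the current width.

\begin{lemma}\label{l-word}
For every access structure $\Gamma$ of the form \eqref{e-corridor}, there
are an integer $h$ and a word $w$ of length at most $2n$, with all widths
except the initial one positive, such that $A\in\Gamma$ if and only if $w$
takes the counter from $0$ to a value at least $h$.
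\end{lemma}
\begin{proof}
Let $\xi_t=1$ if $t\in A$ and $\xi_t=0$ otherwise. Put
\[
f_n=\xi_n-b_n,\qquad f_t=\xi_t+\max(-b_t,\min(-a_t,f_{t+1})).
\]
Then
$f_1=\max_t\min(c_t-b_t,\,c_1-a_1,\dots,c_{t-1}-a_{t-1})$, so
$A\in\Gamma$ if and only if $f_1\geq 0$. The number $f_1$ is obtained from a
constant by steps that add some $\xi_t$, or take the maximum or the minimum
with a constant.

At each stage, let $\alpha$ and $\beta$ be the values computed for
$A=\emptyset$ and $A=[n]$. We keep the current value minus $\alpha$ in the
counter, and the width will be $\beta-\alpha$. Adding $\xi_t$ is the letter
$t$. Taking the maximum with $y$ amounts to $[y]_\alpha^\beta-\alpha$ letters
$\D$, and taking the minimum with $y$ amounts to $\beta-[y]_\alpha^\beta$
letters $\U$. As the final width is nonnegative, there are at most $n$
letters $\D$ and $\U$ in total. The final width is in fact positive, because
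$f_1$ is not constant. Where the width is $0$ the counter is $0$ too, so we
can delete everything before the last such position.
\end{proof}

Let $u$ be a factor (a contiguous subword) of such a word $w$; it keeps the
widths it has in $w$. Let $\lambda$ and $\lambda'$ be the widths at its
beginning and end. Denote by $\lo_u(A)$ and $\hi_u(A)$ the values to which
$u$ takes the counter from $0$ and from $\lambda$, respectively. Both are
monotone functions of $A$, and one party changes them by at most one. We
define $\Delta_u$ as before; the letters $\U$ do not count in it. We need
three observations.

\medskip\noindent
(i) \emph{If $u=u_1\cdots u_r$ and $v_i=u_{i+1}\cdots u_r$, then $\lo_u$ is
obtained by maxima and minima from the $2r$ functions
\[
\lo_{u_i}+\Delta_{v_i},\qquad \hi_{u_i}+\Delta_{v_i},
\]
each of them used at most once.}

Indeed, every letter acts as a translation followed by a truncation
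$[\,\cdot\,]_\alpha^\beta$, and hence so does $u_i$, the translation being by
$\Delta_{u_i}$. By monotonicity, the results lie between $\lo_{u_i}$ and
$\hi_{u_i}$, and these two numbers lie between the bounds of the truncation.
So $u_i$ maps $e$ to $\max(\lo_{u_i},\min(\hi_{u_i},e+\Delta_{u_i}))$. For
$g_i=\lo_{u_1\cdots u_i}+\Delta_{v_i}$ and $i\geq 2$, this gives
\[
g_i=\max\bigl(\lo_{u_i}+\Delta_{v_i},\ \min(\hi_{u_i}+\Delta_{v_i},\,
g_{i-1})\bigr),
\]
and $g_r=\lo_u$.

\medskip\noindent
(ii) \emph{If $u^*$ is obtained by interchanging $\D$ and $\U$, then
$\hi_u(A)=\lambda'-\lo_{u^*}(\bar A)$.}

The interchange preserves the widths. Checking each kind of letter shows that
the width minus the counter evolves as the counter of $u^*$ for the set
$\bar A$.

\medskip\noindent
(iii) Call $u$ \emph{short} if it contains at most $\lambda$ letters $\D$ and
$\U$ in total. \emph{If $u$ is short, then $\lo_u=E_{u'}$, where $u'$ is
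obtained by erasing the letters $\U$.}

In the run that starts from $0$, the width minus the counter is initially
$\lambda$. A party never decreases this difference, and $\D$ or $\U$
decreases it by at most one. So it is positive before every $\U$, and $\U$
leaves the counter unchanged.

\begin{lemma}\label{l-short}
Let $u$ be a short factor, let $X$ be a set of parties not occurring in $u$,
and let $z=\beta-\alpha\geq 1$. Each of the functions
\[
\bigl[\lo_u(A)+|A\cap X|\bigr]_\alpha^\beta\qquad\mbox{and}\qquad
\bigl[\hi_u(A)+|A\cap X|\bigr]_\alpha^\beta
\]
has a graded scheme with shares of size at most $2z$ for the parties of $X$,
at most $2z+6|u|$ for the parties of $u$, and no other shares.
\end{lemma}
\begin{proof}
By (iii), the first function is $[E_{u'}(A)+|A\cap X|]_\alpha^\beta$. Its
indices form an interval $J\subseteq[p(u')+|X|]$ with at most $z$ elements,
and we may assume that $J\neq\emptyset$. Apply Corollary~\ref{c-add} to $X$,
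$J$ and the counter scheme of $u'$ over $R_N$, where $N=1+|J|\leq 2z$. Then
sharpen. The result is a sharp scheme on $R_1^J$, and it is the required
graded scheme.

By (ii), the second function is, up to an additive constant, the dual $f^*$
of a function $f$ of the first kind, defined by the short factor $u^*$ with
the same $X$ and $z$. So Lemma~\ref{l-graded} applies.
\end{proof}

Fix an integer $B\geq 1$. A nonempty factor $u$ with final width $\lambda'$
will be called a \emph{block} if $|u|\leq B$ and the widths at all its
interior positions are at least $z/2$, where $z=\min(B,\lambda')$.

\begin{lemma}\label{l-block}
If $u$ is a block, then $\lo_u$ and $\hi_u$ have graded schemes with shares
of size at most $28B$ for the parties of $u$ and no other shares.
\end{lemma}
\begin{proof}
Cut $u$ into its first letter and factors of length $\lceil z/2\rceil$, the
last one possibly shorter. We get $r\leq 2+2B/z$ factors. All of them are
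short: a single letter is always short, and the other factors begin at width
at least $\lceil z/2\rceil$.

We have $0\leq\lo_u\leq z$, so $\lo_u=[\lo_u]_0^z$. By (i), $\lo_u$ is
therefore obtained by maxima and minima from the $2r$ functions
$[\lo_{u_i}+\Delta_{v_i}]_0^z$ and $[\hi_{u_i}+\Delta_{v_i}]_0^z$. Up to
additive constants, these are functions as in Lemma~\ref{l-short}. Every
party lies in at most one factor $u_i$, so by Lemma~\ref{l-graded} its share
has size at most
\[
2r\cdot 2z+2\cdot 6B\ \leq\ 8z+8B+12B\ \leq\ 28B.
\]
Since $u^*$ is a block too, the claim for $\hi_u$ follows from (ii) and
Lemma~\ref{l-graded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-ideal}]
Take $w$ and $h$ from Lemma~\ref{l-word}, so that
$\Gamma=\{A:\lo_w(A)\geq h\}$. Cut $w$ into at most $\lceil 2n/B\rceil$
pieces of length at most $B$. Divide each piece into blocks from right to
left, as follows. If the current right end has width $\lambda'$ and
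$z=\min(B,\lambda')$, extend the block to the nearest position on the left
whose width is less than $z/2$, or to the beginning of the piece if there is
no such position in it. From one block to the next, $z$ is at least halved,
and it stays between $1$ and $B$. So we get $w=u_1\cdots u_r$ with
\[
r\leq\lceil 2n/B\rceil(1+\log_2B).
\]

By (i), the function $[\lo_w]_{h-1}^h$ is obtained by maxima and minima from
the $2r$ functions $[\lo_{u_i}+\Delta_{v_i}]_{h-1}^h$ and
$[\hi_{u_i}+\Delta_{v_i}]_{h-1}^h$. For each of them that is not constant,
take the graded scheme for $\lo_{u_i}$ or $\hi_{u_i}$ from
Lemma~\ref{l-block}, which has at most $p(u_i)$ coordinates. Apply
Corollary~\ref{c-add} to it with $N=1$, the set $X$ of parties of $v_i$, and
the appropriate one-element interval $J$. This gives a graded scheme for the
function, at the cost of one field element for each party of $v_i$.

By Lemma~\ref{l-graded}, $\Gamma$ is realized with shares of size at most
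$2r+56B$. For $B=\lceil\sqrt{n\log_2n}\,\rceil$ this is $O(\sqrt{n\log n}\,)$.
As in Theorem~\ref{t-main}, there are polynomially many steps, each of them
a computation with matrices of polynomial size. The last sentence of the
theorem follows from Corollary~\ref{c-char} by taking $|F|=O(n)$.
\end{proof}

Weighted threshold structures are hierarchical, so Theorem~\ref{t-ideal}
also applies to all ideal weighted threshold structures, which were
classified in~\cite{btw}.

The square root in both theorems comes from balancing the number of blocks
against the cost of sharpening within a block. We are not able to reduce
either of these terms, and we have no lower bound beyond the logarithmic
one.

\begin{problem}
Is there an $\varepsilon>0$ such that, for some hierarchical threshold
structures on $n$ parties, every perfect scheme for one bit has a share of
$\Omega(n^\varepsilon)$ bits?
\end{problem}

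\end{document}
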